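\documentclass[10pt]{article}
\usepackage[hmargin=1.4in, vmargin=1.3in]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Ll}{\mathsf L}
\newcommand{\Rr}{\mathsf R}
\newcommand{\Rmap}{\mathsf R\text{-}\mathbf{Map}}
\newcommand{\Comon}{\mathbf{Comon}}
\newcommand{\Fib}{J^{\square}}
\newcommand{\bR}{\boldsymbol R}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bone}{\boldsymbol 1}
\newcommand{\defn}[1]{\textbf{#1}}

\newtheorem{Prop}{Proposition}
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Prop]{Definition}
\newtheorem{Rk}[Prop]{Remark}
\newtheorem{Exs}[Prop]{Examples}

\begin{document}

\title{Cofibrantly generated natural weak factorisation systems\\ by splitting an idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}
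\maketitle

\begin{abstract}
\noindent Garner proved that a set of maps with small domains in a cocomplete category generates a natural weak factorisation system, both freely and cofibrantly. The known proofs modify Quillen's small object argument by taking a quotient at every stage, and then show that the modified sequence converges.

In this paper we leave Quillen's argument as it is. We show that its output carries an idempotent, and that splitting this idempotent gives the free factorisation. The rest of the theorem follows from the resulting universal property. The proof is self-contained, covers both of Garner's smallness hypotheses, and applies equally under the usual hypothesis of smallness relative to cell complexes.
\end{abstract}

\section{Introduction}

Quillen's \emph{small object argument} \cite{Quillen} factorises a map by repeatedly attaching one cell for each lifting problem against a given set of maps $J$. A problem which has appeared at one stage is solved again at every later one, and so the result has no universal property. Garner \cite{Gar07} constructed a better factorisation, whose right half is \emph{freely} equipped with one solution for each problem. He showed that it underlies a \emph{natural weak factorisation system} (henceforth n.w.f.s.; the term ``algebraic'' is now also used), a notion introduced by Grandis and Tholen \cite{GT}, and that this n.w.f.s.\ is both free on $J$ and cofibrantly generated by it. Our purpose is to give a simpler proof of this theorem.

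Two things have to be done: one must construct the free factorisations, and one must equip them with a compatible monad and comonad. In \cite{Gar07, Gar09} both are done at once, by running Kelly's free monoid construction \cite{Kelly} in a category of comonads, whose tensor product comes from a 2-fold monoidal category. Bourke and Garner \cite{BG} separated the two tasks by means of a Beck theorem for double categories, and Bourke \cite[Proposition 13]{Bou23} reduced cofibrant generation to the existence of a left adjoint. That left adjoint is then built either by Kelly's method, as in \cite{CS}, or from the algebraic chains of Koubek and Reiterman \cite{KR}, as in \cite{Bou20, BBS, Berg}. Either way, one forms a transfinite sequence in which duplicate cells are identified at every stage, and proves that it converges. Only under monomorphism hypotheses has it been possible simply to omit the duplicates \cite{Riehl, Nikolaus}.

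We need neither the modified sequence nor its convergence. Let $X \to W \to Y$ be Quillen's factorisation, and for each lifting problem in $W \to Y$ choose \emph{any} one of the cells attached to solve it. There is a canonical way of lifting the cell complex $X \to W$ against a map with chosen fillers: send each cell to the chosen filler. This lifting is natural, and it preserves chosen fillers however we made our choices. Lifting $X \to W$ against $W \to Y$ itself therefore gives an idempotent on $W$, and its splitting is the free factorisation. This is Proposition~\ref{free}, and it is the part of the paper which we believe to be new.

The other ingredients are adaptations of known arguments, which we prove in full. That a cone over an identity functor yields an initial object once an idempotent is split is folklore; compare \cite[\S X.1]{ML}. Lemma~\ref{stop}, which handles smallness relative to a factorisation system, uses a device from \cite{KR, Kelly} that was applied to the small object argument in \cite{AHRT}. The idea of obtaining the comonad from the composition of right maps is due to Garner; see \cite[Theorem 2.24]{Riehl} and \cite{BG}. Sections \ref{sec:structure}--\ref{sec:freeness} carry it out directly, with no monadicity theorem and no theory of double or 2-fold monoidal categories.

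We recall the definitions in Sections \ref{sec:nwfs} and \ref{sec:def}, and prove the theorem in Section \ref{sec:construction}. An Appendix translates its freeness clause into the language of free monoids used in \cite{Gar07}.

\section{Natural weak factorisation systems}\label{sec:nwfs}

Throughout, $\C$ is a locally small category, and we use the axiom of choice freely. A \defn{square} $(h,k) \colon f \to g$ is a morphism of the arrow category $\C^{\mathbf 2}$, so that $gh = kf$. A \defn{functorial factorisation} writes each $f \colon X \to Y$ as
\[ X \xrightarrow{\lambda_f} Ef \xrightarrow{\rho_f} Y\text, \]
and assigns functorially to each square a map $E(h,k) \colon Ef \to Eg$ with $E(h,k)\lambda_f = \lambda_g h$ and $\rho_g E(h,k) = k\rho_f$. We write $Lf$ and $Rf$ for $\lambda_f$ and $\rho_f$ regarded as objects of $\C^{\mathbf 2}$. We use the equational form of the definition of n.w.f.s.\ \cite[Definition 2]{Gar07}.

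\begin{Defn}\label{nwfs}
An \defn{n.w.f.s.} on $\C$ is a functorial factorisation together with maps $\sigma_f \colon Ef \to ELf$ and $\pi_f \colon ERf \to Ef$ such that, for all maps $f$ and all squares $(h,k) \colon f \to g$,
\begin{align}
\sigma_f \lambda_f &= \lambda_{Lf}\text, & \rho_f \pi_f &= \rho_{Rf}\text, \label{ax1}\\
\sigma_g E(h,k) &= E(h, E(h,k))\,\sigma_f\text, & E(h,k)\,\pi_f &= \pi_g E(E(h,k),k)\text, \label{ax2}\\
\rho_{Lf}\sigma_f &= 1\text, & \pi_f \lambda_{Rf} &= 1\text, \label{ax3}\\
E(1,\rho_f)\,\sigma_f &= 1\text, & \pi_f E(\lambda_f,1) &= 1\text, \label{ax4}\\
E(1,\sigma_f)\,\sigma_f &= \sigma_{Lf}\sigma_f\text, & \pi_f E(\pi_f,1) &= \pi_f\pi_{Rf}\text, \label{ax5}
\end{align}
and
\begin{equation}\label{dist}
\sigma_f\pi_f = \pi_{Lf}\,E(\sigma_f,\pi_f)\,\sigma_{Rf}\text.
\end{equation}
A \defn{morphism} of n.w.f.s.'s is a natural family $\xi_f \colon Ef \to E'f$ with $\xi_f\lambda_f = \lambda'_f$, $\rho'_f\xi_f = \rho_f$ and
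\begin{equation}\label{mor}
\sigma'_f\xi_f = \xi_{L'f}\,E(1,\xi_f)\,\sigma_f\text, \qquad \xi_f\pi_f = \pi'_f\,\xi_{R'f}\,E(\xi_f,1)\text.
\end{equation}
\end{Defn}

The left column of \eqref{ax1}--\eqref{ax5} makes $L$ into a comonad $\Ll$, and the right column makes $R$ into a monad $\Rr$. Given these, \eqref{dist} says that the squares $(\sigma_f,\pi_f) \colon LRf \to RLf$ form a distributive law.

The coalgebras for $\Ll$ and the algebras for $\Rr$ are called $\Ll$-maps and $\Rr$-maps. Thus an \defn{$\Ll$-map structure} on $f \colon A \to B$ is a map $s \colon B \to Ef$ with
\[ sf = \lambda_f\text, \qquad \rho_f s = 1\text, \qquad \sigma_f s = E(1,s)\,s\text, \]
and an \defn{$\Rr$-map structure} on $g \colon C \to D$ is a map $p \colon Eg \to C$ with
\[ gp = \rho_g\text, \qquad p\lambda_g = 1\text, \qquad p\pi_g = p\,E(p,1)\text. \]
The $\Rr$-maps form a category $\Rmap$, whose morphisms $(g,p) \to (g',p')$ are the squares $(h,k)$ with $hp = p'E(h,k)$. Each $(\rho_f,\pi_f)$ is an $\Rr$-map, and the squares
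\begin{equation}\label{algmaps}
(E(h,k),k) \colon (\rho_f,\pi_f) \to (\rho_g,\pi_g) \qquad\text{and}\qquad (p,1) \colon (\rho_g,\pi_g) \to (g,p)
\end{equation}
are morphisms of $\Rr$-maps.

\section{Cofibrant generation: definition}\label{sec:def}

Fix a set $J$ of maps $j \colon A_j \to B_j$ in $\C$. A \defn{lifting problem} in a map $g \colon C \to D$ consists of some $j \in J$ and a square $(u,v) \colon j \to g$; we leave $j$ out of the notation.

\begin{Defn}
A \defn{fibration} $\bg$ is a map $g \colon C \to D$ together with, for each lifting problem in $g$, a chosen filler $\varphi_{\bg}(u,v) \colon B_j \to C$, satisfying $\varphi_{\bg}(u,v)\,j = u$ and $g\,\varphi_{\bg}(u,v) = v$. A \defn{homomorphism} $\bg \to \bg'$ is a square $(h,k) \colon g \to g'$ such that
\[ h\,\varphi_{\bg}(u,v) = \varphi_{\bg'}(hu,kv) \]
for all $(u,v)$. We write $\Fib$ for the resulting category.
\end{Defn}

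Suppose we have an n.w.f.s.\ and an $\Ll$-map structure $s_j$ on each $j \in J$. Then an $\Rr$-map $(g,p)$ becomes a fibration, with fillers
\[ \varphi(u,v) = p\,E(u,v)\,s_j\text. \]
Morphisms of $\Rr$-maps preserve these fillers, since $hp\,E(u,v)\,s_j = p'E(hu,kv)\,s_j$. So we have a functor $\theta_s \colon \Rmap \to \Fib$ over $\C^{\mathbf 2}$.

\begin{Defn}
The n.w.f.s.\ is \defn{cofibrantly generated} by $(J,s)$ if $\theta_s$ is an isomorphism of categories. It is \defn{free} on $(J,s)$ if, for every n.w.f.s.\ $(\Ll',\Rr')$ and every family $(a_j)$ of $\Ll'$-map structures on the members of $J$, there is a unique morphism $\xi \colon (\Ll,\Rr) \to (\Ll',\Rr')$ with $\xi_j s_j = a_j$ for all $j$.
\end{Defn}

It remains to recall the smallness conditions. For a cardinal $\alpha$, a limit ordinal is \defn{$\alpha$-filtered} if each of its subsets of cardinality at most $\alpha$ is bounded in it. An object $A$ is \defn{$\alpha$-small} if $\C(A,-)$ preserves colimits of chains indexed by $\alpha$-filtered ordinals, and \defn{$\alpha$-small relative to $\M$} if it does so for those chains whose connecting maps lie in $\M$. An orthogonal factorisation system $(\E,\M)$ is \defn{cowellpowered} if each object is the domain of only a set of isomorphism classes of $\E$-maps.

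\section{Cofibrant generation: construction}\label{sec:construction}

We shall prove the following, which comprises Propositions 21, 29 and 36 of \cite{Gar07}.

\begin{Thm}\label{main}
Let $J$ be a set of maps in a cocomplete category $\C$. Suppose that there are cardinals $\alpha_j$ such that either
\begin{enumerate}
\item[\textup{(i)}] each $A_j$ is $\alpha_j$-small; or
\item[\textup{(ii)}] for some cowellpowered orthogonal factorisation system $(\E,\M)$, each $A_j$ is $\alpha_j$-small relative to $\M$.
\end{enumerate}
Then there is an n.w.f.s.\ on $\C$, with an $\Ll$-map structure $s_j$ on each $j \in J$, which is cofibrantly generated by $(J,s)$ and free on $(J,s)$. It is also the n.w.f.s.\ generated by $J$ in the sense of \textup{\cite{Gar07}}, namely the free monoid on the one-step comonad.
\end{Thm}

The last sentence is a reformulation of freeness, and is explained and proved in the Appendix.

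\subsection{Quillen's sequence}\label{sec:quillen}

Given $f \colon X \to Y$, let $\lambda^1_f \colon X \to E^1f$ be the pushout of $\sum j \colon \sum A_j \to \sum B_j$ along $\langle u \rangle \colon \sum A_j \to X$, the sums being over all lifting problems $(u,v)$ in $f$. Thus $E^1f$ is obtained from $X$ by universally adjoining \defn{cells}
\[ c_f(u,v) \colon B_j \to E^1f \qquad\text{with}\qquad c_f(u,v)\,j = \lambda^1_f u\text. \]
Let $\rho^1_f \colon E^1f \to Y$ be the map which is $f$ on $X$ and $v$ on $c_f(u,v)$.

\defn{Quillen's sequence} for $f$ is the chain of objects $f_\alpha \colon X_\alpha \to Y$ of $\C/Y$, indexed by the ordinals, with $f_0 = f$, with $f_{\alpha+1} = \rho^1_{f_\alpha}$, and with colimits at limit ordinals. We write $X_{\alpha,\beta} \colon X_\alpha \to X_\beta$ for its connecting maps, so that $X_{\alpha,\alpha+1} = \lambda^1_{f_\alpha}$, and we write $c_\alpha$ for $c_{f_\alpha}$. We say that the sequence \defn{stops} at a limit ordinal $\gamma$ if every map $A_j \to X_\gamma$, for $j \in J$, factors through $X_{\alpha,\gamma}$ for some $\alpha < \gamma$. No connecting map is required to be invertible.

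\begin{Lem}\label{stop}
Under either hypothesis of Theorem \ref{main}, Quillen's sequence for any $f$ stops at some $\gamma$.
\end{Lem}

\begin{proof}
Let $\kappa$ be an infinite regular cardinal greater than every $\alpha_j$; it is $\alpha_j$-filtered for all $j$. In case (i) we take $\gamma = \kappa$.

In case (ii) we need two standard facts. First, \emph{$\E$-maps are epimorphisms}. For suppose that $\epsilon \in \E$ and $x\epsilon = y\epsilon$, where $x \neq y$ have codomain $Z$. For any set $I$, the wide pushout of $I$ copies of $\epsilon$ is an $\E$-map whose codomain has at least $2^{|I|}$ maps to $Z$, and this contradicts cowellpoweredness. Second, \emph{$nm \in \M$ implies $m \in \M$}. For if $m = m'\epsilon$ is the $(\E,\M)$-factorisation, then lifting $\epsilon$ against $nm$ gives a left inverse of the epimorphism $\epsilon$, which is therefore invertible.

Now fix $\alpha$ and factorise the maps $X_{\alpha,\beta}$. By cowellpoweredness, a single $\E$-map $\epsilon_\alpha \colon X_\alpha \to Y_\alpha$ is the $\E$-part of $X_{\alpha,\beta}$ for arbitrarily large $\beta$. Choose one such ordinal $\alpha' > \alpha$, and write $X_{\alpha,\alpha'} = m_\alpha\epsilon_\alpha$. Since $\epsilon_\alpha$ is epimorphic, $X_{\alpha',\beta}\,m_\alpha$ lies in $\M$ for arbitrarily large $\beta$, and hence, by the second fact, for all $\beta \geqslant \alpha'$.

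Choose ordinals $(\beta_i)_{i<\kappa}$ with $\beta_i' \leqslant \beta_l$ whenever $i < l$, and let $\gamma$ be their supremum. The composites
\[ Y_{\beta_i} \longrightarrow X_{\beta_i'} \longrightarrow X_{\beta_l} \longrightarrow Y_{\beta_l} \qquad (i < l < \kappa) \]
form a $\kappa$-chain. It is interleaved with the chain $(X_{\beta_i})$, and so has colimit $X_\gamma$. Its connecting maps lie in $\M$ by the second fact, since following the displayed one by $m_{\beta_l}$ gives $X_{\beta_i',\beta_l'}\,m_{\beta_i} \in \M$. So each map $A_j \to X_\gamma$ factors through some $Y_{\beta_i}$, and hence through $X_{\beta_i'}$.
\end{proof}

\subsection{Splitting the idempotent}

We come to the main step.

\begin{Prop}\label{free}
Suppose that Quillen's sequence for $f \colon X \to Y$ stops at $\gamma$. Then there are a factorisation $f = \rho_f\lambda_f$ through a retract $Ef$ of $X_\gamma$, and a fibration $\bR f$ with underlying map $\rho_f$, having the following property. For every fibration $\bg$ and square $(h,k) \colon f \to g$, there is a unique homomorphism $(d,k) \colon \bR f \to \bg$ with $d\lambda_f = h$.
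\end{Prop}

\begin{proof}
Put $W = X_\gamma$, $w = X_{0,\gamma}$ and $q = f_\gamma$. For each lifting problem $(u,v)$ in $q$, choose $\alpha < \gamma$ and $u' \colon A_j \to X_\alpha$ with $u = X_{\alpha,\gamma}u'$. Then $(u',v)$ is a lifting problem in $f_\alpha$, and we make $q$ into a fibration $\bq$ by setting
\[ \varphi_{\bq}(u,v) = X_{\alpha+1,\gamma}\,c_\alpha(u',v)\text. \]

\emph{The canonical liftings.} Given a fibration $\bg \colon C \to D$ and a square $(h,k) \colon f \to g$, define by recursion a cocone $t_\alpha \colon X_\alpha \to C$ with $gt_\alpha = kf_\alpha$, by
\[ t_0 = h\text, \qquad t_{\alpha+1}\,c_\alpha(u,v) = \varphi_{\bg}(t_\alpha u, kv)\text. \]
Write $[h,k]$ for $t_\gamma \colon W \to C$, so that $[h,k]\,w = h$. These maps have two properties.
\begin{enumerate}
\item[(a)] \emph{The square $([h,k],k)$ is a homomorphism $\bq \to \bg$.} Indeed, with $\alpha$ and $u'$ as chosen above,
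\[ t_\gamma\,\varphi_{\bq}(u,v) = t_{\alpha+1}\,c_\alpha(u',v) = \varphi_{\bg}(t_\alpha u',kv) = \varphi_{\bg}(t_\gamma u,kv)\text. \]
\item[(b)] \emph{If $(m,n) \colon \bg \to \bg'$ is a homomorphism, then $m\,[h,k] = [mh,nk]$.} Indeed, the maps $mt_\alpha$ satisfy the recursion which defines $[mh,nk]$.
\end{enumerate}

\emph{The idempotent.} Take $\bg = \bq$ and put $e = [w,1] \colon W \to W$. Then $ew = w$, and $(e,1)$ is a homomorphism $\bq \to \bq$ by (a). By (b),
\begin{equation}\label{key}
de = [dw,k] \qquad\text{for every homomorphism } (d,k) \colon \bq \to \bg\text.
\end{equation}
In particular $ee = [ew,1] = e$. As $\C$ is cocomplete, we may split $e$ as $W \xrightarrow{r} Ef \xrightarrow{i} W$ with $ri = 1$. Put
\[ \lambda_f = rw\text, \qquad \rho_f = qi\text, \qquad \varphi_{\bR f}(u,v) = r\,\varphi_{\bq}(iu,v)\text. \]
Then $i\lambda_f = w$ and $\rho_f r = q$, so $\rho_f\lambda_f = f$ and $\bR f$ is a fibration. Both $(i,1)$ and $(r,1)$ are homomorphisms, because $(e,1)$ is:
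\begin{align*}
i\,\varphi_{\bR f}(u,v) &= e\,\varphi_{\bq}(iu,v) = \varphi_{\bq}(eiu,v) = \varphi_{\bq}(iu,v)\text,\\
r\,\varphi_{\bq}(u,v) &= re\,\varphi_{\bq}(u,v) = r\,\varphi_{\bq}(iru,v) = \varphi_{\bR f}(ru,v)\text.
\end{align*}

\emph{The universal property.} Given $(h,k) \colon f \to g$, the map $d = [h,k]\,i$ gives a homomorphism $(d,k) \colon \bR f \to \bg$ with $d\lambda_f = h$. Conversely, for any such $d$, applying \eqref{key} to $(dr,k)$ gives $dr = dre = [drw,k] = [h,k]$. Hence $d = [h,k]\,i$.
\end{proof}

\begin{Exs}
Take $\C = \mathbf{Set}$ and $\gamma = \omega$, and always choose the least possible $\alpha$.
\begin{itemize}
\item For $J = \{0 \to 1\}$ we have $W = X + \omega \times Y$, and $e$ sends $(n,y)$ to $(0,y)$. So $Ef = X + Y$.
\item For $J = \{1 \to 1+1\}$, an element of $W$ is a string $(x, (n_1,y_1), \dots, (n_l,y_l))$, where $n_1 < \dots < n_l$ are the stages at which its cells were attached. The idempotent replaces these stages by $0, \dots, l-1$. So $Ef = X \times Y^\ast$, where $Y^\ast$ is the set of finite lists in $Y$.
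\end{itemize}
These are the factorisations computed in \cite[\S 5.3]{Gar07}.
\end{Exs}

\subsection{The monad and the comonad}\label{sec:structure}

From now on we fix $\lambda_f$ and $\bR f$ for every $f$, and use only their universal property. We first observe that fibrations compose. Given $\bg \colon C \to D$ and $\bg' \colon D \to D'$, we define $\bg' \cdot \bg$ and the identity fibration $\bone$ by
\[ \varphi_{\bg'\cdot\bg}(u,v) = \varphi_{\bg}\big(u, \varphi_{\bg'}(gu,v)\big)\text, \qquad \varphi_{\bone}(u,v) = v\text. \]
Substituting into these formulae shows that composition is associative and unital, and that $(g,1) \colon \bg \to \bone$ is always a homomorphism. Moreover, homomorphisms may be \defn{stacked}. If $(h,k) \colon \bg \to \bg_1$ and $(k,l) \colon \bg' \to \bg_1'$ are homomorphisms, then so is $(h,l) \colon \bg'\cdot\bg \to \bg_1'\cdot\bg_1$, since
\[ h\,\varphi_{\bg}\big(u,\varphi_{\bg'}(gu,v)\big) = \varphi_{\bg_1}\big(hu, k\,\varphi_{\bg'}(gu,v)\big) = \varphi_{\bg_1}\big(hu, \varphi_{\bg_1'}(g_1hu,lv)\big)\text. \]

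We now define $E(h,k)$, $\pi_f$ and $\sigma_f$ by Proposition \ref{free}, as the unique homomorphisms
\begin{align*}
(E(h,k),k) &\colon \bR f \to \bR g &&\text{with } E(h,k)\lambda_f = \lambda_g h\text,\\
(\pi_f,1) &\colon \bR Rf \to \bR f &&\text{with } \pi_f\lambda_{Rf} = 1\text,\\
(\sigma_f,1) &\colon \bR f \to \bR f\cdot\bR Lf &&\text{with } \sigma_f\lambda_f = \lambda_{Lf}\text.
\end{align*}

Every equation between such maps will be proved in the same way. We exhibit its two sides as the first components of parallel homomorphisms out of some $\bR f$, with the same second component. By Proposition \ref{free} it then suffices to compare their \defn{values}, meaning their composites with $\lambda_f$.

\begin{Prop}\label{isnwfs}
These data form an n.w.f.s.
\end{Prop}

\begin{proof}
Uniqueness makes $E$ functorial. Both halves of \eqref{ax1} and the right half of \eqref{ax3} hold by definition. The remaining axioms are listed below, with the homomorphisms to be compared and their common value, which is read off from the three defining equations.
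\[
\begin{array}{l|l|l}
\text{equation} & \text{homomorphisms} & \text{value}\\ \hline
E(h,k)\,\pi_f = \pi_g E(E(h,k),k) & \bR Rf \to \bR g & E(h,k)\\
\pi_f E(\lambda_f,1) = 1 & \bR f \to \bR f & \lambda_f\\
\pi_f E(\pi_f,1) = \pi_f\pi_{Rf} & \bR RRf \to \bR f & \pi_f\\ \hline
\sigma_g E(h,k) = E(h,E(h,k))\,\sigma_f & \bR f \to \bR g\cdot\bR Lg & \lambda_{Lg}h\\
\rho_{Lf}\sigma_f = 1 & \bR f \to \bR f & \lambda_f\\
E(1,\rho_f)\,\sigma_f = 1 & \bR f \to \bR f & \lambda_f\\
E(1,\sigma_f)\,\sigma_f = \sigma_{Lf}\sigma_f & \bR f \to \bR f\cdot\bR Lf\cdot\bR LLf & \lambda_{LLf}\\
\sigma_f\pi_f = \pi_{Lf}E(\sigma_f,\pi_f)\,\sigma_{Rf} & \bR Rf \to \bR f\cdot\bR Lf & \sigma_f
\end{array}
\]
The second component is $k$ in the first and fourth rows, and $1$ elsewhere. In the first three rows, each side is a composite of defining homomorphisms. In the last five, we must also know that each map applied after a $\sigma$ is a homomorphism out of the composite fibration. These six maps are obtained, in order, by stacking the following pairs:
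\[
\begin{array}{ll}
(E(h,E(h,k)),E(h,k)) \colon \bR Lf \to \bR Lg\text, & (E(h,k),k) \colon \bR f \to \bR g\text;\\
(\rho_{Lf},1) \colon \bR Lf \to \bone\text, & (1,1) \colon \bR f \to \bR f\text;\\
(E(1,\rho_f),\rho_f) \colon \bR Lf \to \bR f\text, & (\rho_f,1) \colon \bR f \to \bone\text;\\
(E(1,\sigma_f),\sigma_f) \colon \bR Lf \to \bR LLf\text, & (\sigma_f,1) \colon \bR f \to \bR f\cdot\bR Lf\text;\\
(\sigma_{Lf},1) \colon \bR Lf \to \bR Lf\cdot\bR LLf\text, & (1,1) \colon \bR f \to \bR f\text;\\
(\pi_{Lf}E(\sigma_f,\pi_f),\pi_f) \colon \bR LRf \to \bR Lf\text, & (\pi_f,1) \colon \bR Rf \to \bR f\text.
\end{array}
\]
In the last line, $(\sigma_f,\pi_f) \colon LRf \to RLf$ is a square by \eqref{ax3}, which has already been established.
\end{proof}

\subsection{Cofibrant generation}

For $j \in J$, put $s_j = \varphi_{\bR j}(\lambda_j,1) \colon B_j \to Ej$.

\begin{Prop}\label{cofgen}
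Each $s_j$ is an $\Ll$-map structure, and $\theta_s$ is an isomorphism.
\end{Prop}

\begin{proof}
The first two axioms for an $\Ll$-map say that $s_j$ is a filler. For the third, since $(\sigma_j,1)$ and $(E(1,s_j),s_j)$ are homomorphisms,
\[ \sigma_js_j = \varphi_{\bR j\cdot\bR Lj}(\lambda_{Lj},1) = \varphi_{\bR Lj}(\lambda_{Lj},s_j) = E(1,s_j)\,s_j\text. \]

Given a fibration $\bg$, let $(p_{\bg},1) \colon \bR g \to \bg$ be the homomorphism with value $1$. Then $(g,p_{\bg})$ is an $\Rr$-map, as $p_{\bg}\pi_g$ and $p_{\bg}E(p_{\bg},1)$ are homomorphisms $\bR Rg \to \bg$ with value $p_{\bg}$. For any lifting problem $(u,v)$ in $g$, the homomorphism $(p_{\bg}E(u,v),v) \colon \bR j \to \bg$ has value $u$, and so sends $s_j$ to $\varphi_{\bg}(u,v)$. Thus $\theta_s(g,p_{\bg}) = \bg$. In particular,
\begin{equation}\label{freealg}
\theta_s(\rho_f,\pi_f) = \bR f\text.
\end{equation}

Conversely, let $(g,p)$ be an $\Rr$-map and put $\bg = \theta_s(g,p)$. By \eqref{algmaps} and \eqref{freealg}, $(p,1)$ is a homomorphism $\bR g \to \bg$ with value $1$, so $p = p_{\bg}$. Hence $\theta_s$ is bijective on objects. It is faithful, being a functor over $\C^{\mathbf 2}$. It is full because, for a homomorphism $(h,k) \colon \bg \to \bg'$, both $hp_{\bg}$ and $p_{\bg'}E(h,k)$ are homomorphisms $\bR g \to \bg'$ with second component $k$ and value $h$.
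\end{proof}

\subsection{Freeness}\label{sec:freeness}

\begin{Prop}\label{freeness}
The n.w.f.s.\ of Proposition \ref{isnwfs} is free on $(J,s)$.
\end{Prop}

\begin{proof}
Let $(\Ll',\Rr')$ be an n.w.f.s.\ with $\Ll'$-map structures $a_j$, and put $\bR'f = \theta_a(\rho'_f,\pi'_f)$. By \eqref{algmaps}, the squares $(E'(h,k),k) \colon \bR'f \to \bR'g$ and $(\pi'_f,1) \colon \bR'R'f \to \bR'f$ are homomorphisms. We claim that so is $(\sigma'_f,1) \colon \bR'f \to \bR'f\cdot\bR'L'f$. Let $m = \pi'_fE'(u,v)\,a_j$ be a chosen filler of $\bR'f$. Using in turn \eqref{dist}, \eqref{ax2} and the third axiom for $a_j$, we have
\begin{align*}
\sigma'_f m &= \pi'_{L'f}\,E'(\sigma'_f,\pi'_f)\,\sigma'_{R'f}\,E'(u,v)\,a_j\\
&= \pi'_{L'f}\,E'(\sigma'_f,\pi'_f)\,E'(u,E'(u,v))\,\sigma'_j\,a_j\\
&= \pi'_{L'f}\,E'(\sigma'_f,\pi'_f)\,E'(u,E'(u,v))\,E'(1,a_j)\,a_j\\
&= \pi'_{L'f}\,E'(\sigma'_fu,m)\,a_j = \varphi_{\bR'L'f}(\sigma'_fu,m)\text.
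\end{align*}
Since $\rho'_{L'f}\sigma'_fu = u$, this is the filler which $\bR'f\cdot\bR'L'f$ assigns to $(\sigma'_fu,v)$, as claimed.

Now let $(\xi_f,1) \colon \bR f \to \bR'f$ be the homomorphism with value $\lambda'_f$. It is a morphism of n.w.f.s.'s, by the same method as before:
\[
\begin{array}{l|l|l}
\text{equation} & \text{homomorphisms} & \text{value}\\ \hline
\xi_gE(h,k) = E'(h,k)\,\xi_f & \bR f \to \bR'g & \lambda'_gh\\
\xi_f\pi_f = \pi'_f\,\xi_{R'f}\,E(\xi_f,1) & \bR Rf \to \bR'f & \xi_f\\
\sigma'_f\xi_f = \xi_{L'f}\,E(1,\xi_f)\,\sigma_f & \bR f \to \bR'f\cdot\bR'L'f & \lambda'_{L'f}
\end{array}
\]
In the last row we stack $(\xi_{L'f}E(1,\xi_f),\xi_f) \colon \bR Lf \to \bR'L'f$ on $(\xi_f,1)$. Moreover, by \eqref{ax4},
\[ \xi_js_j = \varphi_{\bR'j}(\lambda'_j,1) = \pi'_jE'(\lambda'_j,1)\,a_j = a_j\text. \]

Finally, let $\zeta$ be any morphism of n.w.f.s.'s with $\zeta_js_j = a_j$ for all $j$. By \eqref{freealg}, \eqref{mor} and naturality,
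\begin{align*}
\zeta_f\,\varphi_{\bR f}(u,v) &= \zeta_f\pi_fE(u,v)\,s_j = \pi'_f\,\zeta_{R'f}\,E(\zeta_fu,v)\,s_j\\
&= \pi'_fE'(\zeta_fu,v)\,a_j = \varphi_{\bR'f}(\zeta_fu,v)\text.
\end{align*}
So $(\zeta_f,1)$ is a homomorphism $\bR f \to \bR'f$ with value $\lambda'_f$, and $\zeta = \xi$.
\end{proof}

Together with the translation in the Appendix, this completes the proof of Theorem \ref{main}.

\begin{Rk}
Smallness entered only through Lemma \ref{stop}. The theorem therefore holds whenever Quillen's sequence stops for every $f$. In particular it holds under the hypothesis customary in homotopy theory, that each $A_j$ is small relative to the relative $J$-cell complexes \cite[Theorem 2.1.14]{Hovey}, since the sequence then stops at any sufficiently large regular cardinal.

On the other hand, we chose the fillers of $\bq$ independently of one another. This is possible because $J$ is a set, as it is in \cite{Gar07}. We make no claim about the later extensions to categories and double categories of generators \cite{Gar09, BG}.
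\end{Rk}

\section*{Appendix: the free monoid on the one-step comonad}

In \cite{Gar07}, the n.w.f.s.\ generated by $J$ is defined as a free monoid. We check here that this definition says the same as freeness on $J$.

Let $\Comon$ be the category whose objects are functorial factorisations with maps $\sigma_f$ satisfying the left column of \eqref{ax1}--\eqref{ax5}, and whose morphisms are as in Definition \ref{nwfs} with the second equation of \eqref{mor} omitted. The \defn{one-step comonad} $\Ll^1 \in \Comon$ is the factorisation $(E^1,\lambda^1,\rho^1)$ of Section \ref{sec:quillen}, with structure given on cells by
\[ E^1(h,k)\,c_f(u,v) = c_g(hu,kv)\text, \qquad \sigma^1_f\,c_f(u,v) = c_{L^1f}(u,c_f(u,v))\text. \]
The axioms are immediate on evaluating at $\lambda^1_f$ and at each cell.

The category $\Comon$ has a tensor product $\otimes$, whose unit is the initial object, the factorisation $f = f \cdot 1$. Every object is therefore uniquely pointed. By definition, $\Ll \otimes \Ll$ factorises $f$ as $\rho_{Rf}\cdot(\lambda_{Rf}\lambda_f)$, acts on squares by $E(E(h,k),k)$, and has comultiplication $E(E(1,\lambda_{Rf})\sigma_f,1)\,\sigma_{Rf}$. A monoid structure on $\Ll$ is thus a family $\pi_f$ which satisfies the right column of \eqref{ax1}--\eqref{ax5} and is a morphism of $\Comon$. The latter condition reads
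\[ \sigma_f\pi_f = \pi_{Lf}\,E(E(1,\pi_f),\pi_f)\,E(E(1,\lambda_{Rf})\sigma_f,1)\,\sigma_{Rf}\text, \]
which is \eqref{dist}, because $\pi_f\lambda_{Rf} = 1$. So monoids are n.w.f.s.'s, and monoid maps are their morphisms. A free monoid on $\Ll^1$ is accordingly an n.w.f.s.\ with a map $\chi \colon \Ll^1 \to \Ll$ in $\Comon$ which is universal among maps from $\Ll^1$ to n.w.f.s.'s.

\begin{Lem}\label{onestep}
For any $\Ll \in \Comon$, the formula $a_j = \chi_j\,c_j(1,1)$ gives a bijection, natural in $\Ll$, between morphisms $\chi \colon \Ll^1 \to \Ll$ and families of $\Ll$-map structures $a_j$ on the members of $J$.
\end{Lem}

\begin{proof}
We have $c_f(u,v) = E^1(u,v)\,c_j(1,1)$. So, by the universal property of $E^1f$, natural families $\chi_f$ with $\chi_f\lambda^1_f = \lambda_f$ and $\rho_f\chi_f = \rho^1_f$ correspond to families $a_j$ with $a_jj = \lambda_j$ and $\rho_ja_j = 1$, by the rule $\chi_f\,c_f(u,v) = E(u,v)\,a_j$. The two sides of
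\[ \sigma_f\chi_f = \chi_{Lf}\,E^1(1,\chi_f)\,\sigma^1_f \]
always agree on $\lambda^1_f$. On the cell $c_f(u,v)$ they are respectively
\[ E(u,E(u,v))\,\sigma_ja_j \qquad\text{and}\qquad E(u,E(u,v))\,E(1,a_j)\,a_j\text. \]
These agree for all $(u,v)$ if $\sigma_ja_j = E(1,a_j)\,a_j$, and taking $(u,v) = (1,1)$ gives the converse.
\end{proof}

Let $\chi \colon \Ll^1 \to \Ll$ correspond under this bijection to the family $(s_j)$. Then Proposition \ref{freeness} says exactly that $\chi$ exhibits our n.w.f.s.\ as the free monoid on $\Ll^1$. The maps $s_j = \chi_j\,c_j(1,1)$ are the $\Ll$-map structures with respect to which cofibrant generation is asserted in \cite[\S 5.4]{Gar07}, so Proposition \ref{cofgen} is that assertion.

\begin{thebibliography}{99}
\small

\bibitem{AHRT} J. Ad\'amek, H. Herrlich, J. Rosick\'y and W. Tholen, On a generalized small-object argument for the injective subcategory problem, \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 43 (2002), 83--106.

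\bibitem{Berg} B. van den Berg, Initial algebras from constructive ordinals, arXiv:2607.25460 (2026).

\bibitem{BBS} B. van den Berg, J. Bourke and P. Seip, A constructive approach to the double-categorical small object argument, arXiv:2512.11692 (2025).

\bibitem{Bou20} J. Bourke, Equipping weak equivalences with algebraic structure, \emph{Math. Z.} 294 (2020), 995--1019.

\bibitem{Bou23} J. Bourke, An orthogonal approach to algebraic weak factorisation systems, \emph{J. Pure Appl. Algebra} 227 (2023).

\bibitem{BG} J. Bourke and R. Garner, Algebraic weak factorisation systems I: accessible AWFS, \emph{J. Pure Appl. Algebra} 220 (2016), 108--147.

\bibitem{CS} E. Cavallo and C. Sattler, The algebraic small object argument as a saturation, arXiv:2506.02759 (2025).

\bibitem{Gar07} R. Garner, Cofibrantly generated natural weak factorisation systems, arXiv:math/0702290 (2007).

\bibitem{Gar09} R. Garner, Understanding the small object argument, \emph{Appl. Categ. Structures} 17 (2009), 247--285.

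\bibitem{GT} M. Grandis and W. Tholen, Natural weak factorization systems, \emph{Arch. Math. (Brno)} 42 (2006), 397--408.

\bibitem{Hovey} M. Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{Kelly} G. M. Kelly, A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on, \emph{Bull. Austral. Math. Soc.} 22 (1980), 1--83.

\bibitem{KR} V. Koubek and J. Reiterman, Categorical constructions of free algebras, colimits, and completions of partial algebras, \emph{J. Pure Appl. Algebra} 14 (1979), 195--231.

\bibitem{ML} S. Mac Lane, \emph{Categories for the working mathematician}, 2nd ed., Springer, 1998.

\bibitem{Nikolaus} T. Nikolaus, Algebraic models for higher categories, \emph{Indag. Math.} 21 (2011), 52--75.

\bibitem{Quillen} D. G. Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. 43, Springer, 1967.

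\bibitem{Riehl} E. Riehl, Algebraic model structures, \emph{New York J. Math.} 17 (2011), 173--231.

\end{thebibliography}

\end{document}
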